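\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\glneg}{\mathfrak{gl}_{-n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\AFoam}{\mathbf{AFoam}}
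\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\KhR}{\mathsf{KhR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Annular Evaluation and Differential Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Queffelec, Rose and Sartori attach a homology theory for colored annular braid closures to any graded super vector space with an endomorphism, and show that the $\sln$, HOMFLYPT and annular Khovanov--Rozansky homologies all arise in this way. We give a short proof of their theorem. Galois theory and an integrality argument show that annular foams act on polynomial differential forms through $\C[t_1,\dots,t_N]\rtimes\Sg_N$. This one fact both constructs the invariants and identifies them. No current algebras, no computation of a categorical trace and no foam calculations are needed.
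\end{abstract}

\maketitle

\section{Introduction}

Khovanov and Rozansky categorified the $\sln$ and HOMFLYPT link polynomials by two separate constructions \cite{KR1,KR2}. The first is now usually described with foams \cite{QR}, and the second with the Hochschild homology of Soergel bimodules \cite{Kh}. Queffelec, Rose and Sartori \cite{QRS} found a common source for the two. They reduce the complex of a closed braid in the annulus to a complex of concentric circles, and then replace each $k$-labeled circle by the $k$th symmetric or exterior power of a super vector space $\V$, with dots acting by an endomorphism $T$. Their main theorem \cite[Theorem 3.9]{QRS} says that the result is always an annular link invariant, and that suitable pairs $(\V,T)$ give the colored $\sln$, HOMFLYPT and annular $\sln$ homologies.

Their proof that this substitution is well defined rests on the identification of the trace of categorified quantum $\mathfrak{gl}_m$ with a current algebra \cite{BHLW}. The comparison with known theories is then made generator by generator, with foam relations for $\sln$ and with Koszul resolutions for HOMFLYPT. How much of this structure does the theorem need?

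We show that it needs very little. A functor on annular foams is determined by its value on one object, the closure $O$ of the trivial uncolored braid, as a module over $\END(O)$. We never compute this algebra. A homomorphism
\[
\chi\colon \END(O)\longrightarrow \C[t_1,\dots,t_N]\rtimes\Sg_N
\]
is enough, and the action on Hochschild homology supplies one. Since $\chi$ is defined by that action, the comparison with HOMFLYPT homology is automatic. The $\sln$ theory is a quotient of the top Hochschild degree.

\subsection{The case of two strands}
The mechanism is already visible for $N=2$. Hochschild homology sends $O$ to the space of differential forms in $t_1,t_2$. Merging the two circles and splitting them again acts on forms by $1+s$, where $s$ exchanges the variables. A $2$-labeled circle is therefore sent to the $s$-invariant forms, that is, to $\Sym^2\C[t,dt]$. An invariant $2$-form $f\,dt_1dt_2$ has an antisymmetric coefficient $f$. This is why HOMFLYPT homology is built from symmetric powers and $\sln$ homology from exterior powers.

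\subsection{Earlier work, and the contents of this paper}
The closest later work is that of Gorsky and Wedrich \cite{GW}. Building on \cite{QR2,QRS}, they show that the Karoubi envelope of the annular foam category is the free symmetric monoidal category on an object with an endomorphism. The idea of treating all annular webs as summands of copies of $O$ is theirs. Elias and Lauda \cite{EL} used the light leaves basis to show that the trace of the Hecke category is the skew group algebra, and that its action on the center is induced from the sign representation. A derived version is in \cite{GHW}. These results explain why $\chi$ should exist, but we use none of them.

Our contribution is the direct construction of $\chi$ in Proposition \ref{prop:chi}, and the deduction of the theorem from it. The construction combines Soergel's technique of passing to the fraction field \cite{Soe} with the classical argument that character values are algebraic integers. Other links between Hochschild homology and $\sln$ homology appear in \cite{Ras,RW}. The reduction of webs to circles is a condensed form of the algorithm of Queffelec and Rose \cite{QR2}, and we include its proof.

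Section \ref{sec:conv} fixes conventions. Section \ref{sec:foams} recalls foams, carries out the reduction to circles and states the theorem. Section \ref{sec:trace} constructs $\chi$ and the evaluation functors, and Section \ref{sec:hom} identifies the resulting homologies. The same method handles the part of the companion result \cite[Theorem 3.10]{QRS} on $\glneg$ homology that is proved in that paper; see Theorem \ref{thm:neg}, Remark \ref{rem:Cautis} and the example in Section \ref{sec:Hopf}.

\section{Basic notions and conventions}\label{sec:conv}

\subsection{Braids}
The strands of a colored braid $\beta$ are labeled by positive integers, and $\beta$ is \emph{balanced} if its two ends carry the same sequence of labels. It then has closures $\widehat\beta$ in the thickened annulus and $\cL_\beta$ in $S^3$. Two annular closures are isotopic exactly when the braids are conjugate \cite[Chapter 2]{KT}. We write $w_\beta$ (respectively $W_\beta$) for the sum of $\pm k$ (respectively $\pm k^2$) over the crossings whose two strands have the same label $k$, with the sign of the crossing. The sum $N$ of the labels of the strands is fixed throughout.

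\subsection{Gradings}
We work over $\C$. Powers of $q$, $a$ and $h$ denote shifts of the quantum, Hochschild and homological gradings, and $\HOM$ and $\END$ denote graded spaces of morphisms of all degrees. Functors are linear and commute with $q$-shifts. Vector spaces may carry a parity and further gradings.

\subsection{Polynomials and forms}
Let $R=\C[t_1,\dots,t_N]$ with $\deg_q t_i=2$. For a composition $\bk$ of $N$, let $R^\bk$ be the ring of invariants of the Young subgroup $\Sg_\bk\subset\Sg_N$. Put
\[
A=R\rtimes\Sg_N .
\]
The action of $A$ on $R$ is faithful, because distinct automorphisms of a field are linearly independent.

Let $\V$ be a graded super vector space with an even endomorphism $T$ of $q$-degree $2$. Then $\V^{\otimes N}$ is an $A$-module $M^{\cS}_{\V,T}$: the variable $t_i$ acts by $T$ on the $i$th factor, and $\Sg_N$ permutes the factors with Koszul signs. Twisting by the sign character gives a module $M^{\wedge}_{\V,T}$. The main examples of $\V$ are
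\[
\V_n=q^{1-n}\C[t]/t^n,\qquad \V_\infty=qa^{-1}\C[t,\theta]/\theta^2,
\]
with $T=t$, where $\theta$ is odd and $\deg_{q,a}\theta=(0,2)$.

Let $\Omega=\bigoplus_p\Omega^p$ be the $A$-module of differential forms on $R$, with each $dt_i$ graded like $\theta$, and let $J=(t_1^n,\dots,t_N^n)$. Permutations act on $dt_1\cdots dt_N$ by their sign. Hence there are isomorphisms of $A$-modules
\begin{equation}\label{eq:modules}
(qa^{-1})^N\Omega\cong M^{\cS}_{\V_\infty,t},\qquad
q^{N(1-n)}\,\Omega^N/J\Omega^N\cong M^{\wedge}_{\V_n,t},\qquad
q^{N(1-n)}\,\Omega^0/J\cong M^{\cS}_{\V_n,t},
\end{equation}
where in the last two only the $q$-grading is retained.

\section{Annular foams and link invariants}\label{sec:foams}

\subsection{Webs and foams}
Let $\Foam$ be the foam $2$-category of \cite{QR} with no bound on labels or dots; it is called $\infty\Foam$ in \cite{QRS}. We use the part whose objects are the compositions of $N$. Its $1$-morphisms are sums of shifts of webs, which are composites of merges and splits, and its $2$-morphisms are decorated foams modulo local relations. Horizontal composition is written by juxtaposition, so that in $XY$ the web $Y$ comes first. We quote four standard facts, none of which involves the annulus.

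\begin{enumerate}[(F1)]
\item Up to shifts, the reflection $Y^*$ of a web $Y$ is both left and right adjoint to $Y$. Every endomorphism of an identity web $\one_\bk$ is a decoration by an element of $R^\bk$ \cite[\S3 and Remark 4.1]{QR}.

\item Pad compositions with zeros so that they have length $N$. Every web is then isomorphic to a \emph{ladder}, with the zeros at its two ends in any prescribed positions. A ladder is a product of \emph{rungs} $E_i^{(b)}$ and $F_i^{(b)}$, where $E_i^{(b)}$ moves $b$ from entry $i+1$ to entry $i$ and $F_i^{(b)}$ is its reflection. A ladder with a negative label is zero.

For $i\ne j$ we have $E_i^{(b)}F_j^{(c)}\cong F_j^{(c)}E_i^{(b)}$. For each $\bk$ we have one of the isomorphisms
\[
E_i^{(b)}F_i^{(c)}\one_\bk\cong F_i^{(c)}E_i^{(b)}\one_\bk\oplus Z,\qquad
F_i^{(c)}E_i^{(b)}\one_\bk\cong E_i^{(b)}F_i^{(c)}\one_\bk\oplus Z',
\]
where $Z$ is a sum of shifts of ladders $F_i^{(c-s)}E_i^{(b-s)}$, and $Z'$ of ladders $E_i^{(b-s)}F_i^{(c-s)}$, with $s\ge1$. Finally, $E_i^{(c)}E_i^{(b)}$ is a sum of $\binom{b+c}{b}$ shifts of $E_i^{(b+c)}$, and likewise for $F_i$. See \cite[\S5]{KLMS} and \cite[\S3]{QR}.

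\item There is a graded $2$-functor $\Psi$ from $\Foam$ to bimodules that sends $\bk$ to $R^\bk$ and decorations to multiplication operators. If $\bk'$ refines $\bk$, it sends both the split $\bk\to\bk'$ and the merge $\bk'\to\bk$ to shifts of $R^{\bk'}$. See \cite{KL,Wed} and \cite[Appendix A]{HRW}.

\item A colored braid $\beta$ determines a bounded complex $\br{\beta}$ in $\Foam$, the product of the Rickard complexes of its crossings. Up to homotopy equivalence it is invariant under the braid relations \cite[\S4]{QR}.
\end{enumerate}
By (F3), the bimodule of a web is free of finite rank on each side, and $R^{\Sg_N}$ acts on it in the same way from both sides.

The annular foam category $\AFoam$ is the horizontal trace of $\Foam$ \cite{QR2}. Its objects are sums of shifts of closures $\widehat X$ of webs $X\colon\bk\to\bk$. For $X'\colon\bl\to\bl$, the space $\HOM(\widehat X,\widehat{X'})$ is spanned by pairs $(Y,\alpha)$ with $Y\colon\bk\to\bl$ and $\alpha\in\HOM(YX,X'Y)$. Such a pair is linear in $\alpha$ and has the degree of $\alpha$. Pairs compose by stacking, and they satisfy the \emph{trace relation}
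\[
(Y,(X'\rho)\circ\alpha)=(Y',\alpha\circ(\rho X))\qquad
\text{for }\alpha\in\HOM(YX,X'Y'),\ \rho\in\HOM(Y',Y).
\]
Sliding a web around the annulus gives a natural isomorphism $\widehat{XY}\cong\widehat{YX}$.

Let $O_\bk$ be the closure of $\one_\bk$, a family of concentric circles, and put $O=O_{(1,\dots,1)}$. We call a sum of shifts of the $O_\bk$ \emph{circular}. A morphism between circles is a sum of pairs $(Y,\alpha)$ with $\alpha\in\END(Y)$, and the trace relation gives
\begin{equation}\label{eq:trace}
(Y,\rho\circ\alpha)=(Y',\alpha\circ\rho),\qquad
\Bigl(\bigoplus_i Y_i,\alpha\Bigr)=\sum_i(Y_i,\alpha_{ii}).
\end{equation}
If $\bk'$ refines $\bk$, the split and merge webs, paired with their identity foams, give morphisms $\iota\colon O_\bk\to O_{\bk'}$ and $\pi\colon O_{\bk'}\to O_\bk$. Splits compose to splits and merges to merges. A $1$-labeled rung with $r$ dots gives a morphism $\pi t^r\iota$, denoted $\mathsf E_r$ or $\mathsf F_r$ according to its direction. As in \cite{QRS}, $\AFoam_\circ$ is the subcategory of circular objects whose morphisms are generated by the $\mathsf E_r$ and $\mathsf F_r$.

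\subsection{Annular evaluation}
We phrase the algorithm of \cite{QR2} as an induction principle.

\begin{lemma}\label{lem:induction}
Let $\cP$ be a class of $1$-endomorphisms in $\Foam$ that contains every $\one_\bk$ and is closed under shifts and isomorphisms. Suppose that
\begin{enumerate}[(i)]
\item if $Z\in\cP$, then $X\in\cP$ if and only if $X\oplus Z\in\cP$;
\item $XY\in\cP$ if and only if $YX\in\cP$.
\end{enumerate}
Then $\cP$ contains every $1$-endomorphism.
\end{lemma}

\begin{proof}
By (i), $\cP$ contains zero and is closed under sums, so it suffices to treat a ladder $X\colon\bk\to\bk$. We induct on the sum of its rung labels. By (F2), (i) and the inductive hypothesis, exchanging an $E$-rung with an adjacent $F$-rung does not affect membership in $\cP$. We may therefore assume that $X=\mathbf F\mathbf E\one_\bk$, with $\mathbf E$ a product of $E$-rungs and $\mathbf F$ a product of $F$-rungs.

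If $\mathbf E$ is empty, so is $\mathbf F$, and $X=\one_\bk$. Otherwise $\mathbf E$ adds to $\bk$ a vector $\nu\neq0$ whose entries sum to zero. Put $X_j=\mathbf F\mathbf E\one_{\bk+j\nu}$. As long as $X_j\ne0$, property (ii) and further exchanges give
\[
X_j\in\cP\iff \mathbf E\mathbf F\one_{\bk+(j+1)\nu}\in\cP\iff X_{j+1}\in\cP .
\]
Since $\nu$ has a negative entry, we eventually reach $X_j=0$.
\end{proof}

Both parts of the next corollary are known: see \cite{QR2} for (a) and \cite[Appendix A]{HRW} for (b). Khovanov, Robert and Wagner \cite{KRW} also use the Queffelec--Rose algorithm to prove (b), for their version of foams.

\begin{corollary}\label{cor:eval}
\leavevmode
\begin{enumerate}[(a)]
\item For every object $\cW$ of $\AFoam$ there are circular objects $C,C'$ with $\cW\oplus C\cong C'$. Every bounded complex in $\AFoam$ is homotopy equivalent to a bounded complex of circular objects.
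\item The $2$-functor $\Psi$ is bijective on spaces of $2$-morphisms.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The class of $X$ such that $\widehat X$ has the first property satisfies the hypotheses of the lemma. Given a bounded complex with terms $\cW^i$, choose such a $C^i$ for each nonzero term, and add the contractible complexes $C^i\xrightarrow{\id}C^i$ in degrees $i,i+1$. The new terms $\cW^i\oplus C^i\oplus C^{i-1}$ are isomorphic to circular objects.

(b) A $2$-functor respects adjunction isomorphisms, so it suffices to consider the spaces $\HOM(\one_\bk,X)$. Let $\cP$ be the class of $X$ for which $\Psi$ is bijective on this space. It contains $\one_\bk$ by (F1) and (F3), and (i) is clear. Property (ii) holds because the two adjunctions identify both $\HOM(\one,XY)$ and $\HOM(\one,YX)$ with shifts of $\HOM(Y^*,X)$.
\end{proof}

From now on we identify webs with their bimodules, and foams with bimodule maps.

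\subsection{Link homology theories}
The next two propositions are proved in Section \ref{sec:trace}.

\begin{proposition}\label{prop:functors}
For each pair $(\V,T)$ there is a functor $\Upsilon^{\cS}_{\V,T}$ from $\AFoam$ to graded super vector spaces that sends
\begin{itemize}
\item $O_\bk$ to the subspace $\Sym^{k_1}\V\otimes\dots\otimes\Sym^{k_m}\V$ of $\V^{\otimes N}$;
\item $\iota\colon O_\bk\to O_{\bk'}$ to the inclusion, and $\pi\colon O_{\bk'}\to O_\bk$ to $[\Sg_\bk:\Sg_{\bk'}]$ times the projection;
\item a dot on a $1$-labeled circle to $T$, acting on the corresponding factor.
\end{itemize}
There is likewise a functor $\Upsilon^{\wedge}_{\V,T}$, with exterior powers in place of symmetric powers.
\end{proposition}

On $\AFoam_\circ$ these are the formulas that define the functors of \cite[Proposition 3.7 and Remark 3.8]{QRS}.

\begin{proposition}\label{prop:full}
The subcategory $\AFoam_\circ$ is full.
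\end{proposition}

Let $\br{\widehat\beta}$ be the closure of $\br\beta$. By Corollary \ref{cor:eval}(a) and Proposition \ref{prop:full}, it is homotopy equivalent to a complex $\br{\widehat\beta}_\circ$ in $\AFoam_\circ$. We need Proposition \ref{prop:full} only to match this formulation, since our functors can be applied to $\br{\widehat\beta}$ itself.

\begin{theorem}[Queffelec--Rose--Sartori]\label{thm:main}
Let $\beta$ be a balanced colored braid. For every $(\V,T)$ and $\square\in\{\cS,\wedge\}$, the homology $\overline{\cH}{}^{\square}_{\V,T}(\widehat\beta)$ of $\Upsilon^{\square}_{\V,T}(\br{\widehat\beta}_\circ)$ depends only on the colored annular link $\widehat\beta$. Moreover:
\begin{enumerate}[(a)]
\item $a^{w_\beta}q^{W_\beta-w_\beta}\,\overline{\cH}{}^{\cS}_{\V_\infty,t}(\widehat\beta)$ is isomorphic to the colored HOMFLYPT homology $\HHH(\cL_\beta)$;
\item $h^{w_\beta}q^{W_\beta-w_\beta-nw_\beta}\,\overline{\cH}{}^{\wedge}_{\V_n,t}(\widehat\beta)$ is isomorphic to the colored $\sln$ homology $\KhR_n(\cL_\beta)$;
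\item $h^{w_\beta}\,\overline{\cH}{}^{\wedge}_{\C^n,0}(\widehat\beta)$, with $\C^n$ graded by $\sln$ weights, is the colored annular $\sln$ homology $\mathcal A\KhR_n(\widehat\beta)$.
\end{enumerate}
In particular, the homologies in (a) and (b) are invariants of the colored link $\cL_\beta\subset S^3$.\footnote{The shifts are those of \cite{QRS}. Our isomorphisms come from isomorphisms of functors, so they hold in any overall normalization. This includes the further shift of homological degree and parity that $\HHH$ needs in order to be strictly invariant under negative stabilization.}
\end{theorem}

\begin{proof}[Proof of the first assertion]
The functor $\Upsilon=\Upsilon^\square_{\V,T}$ is defined on all of $\AFoam$, so
\begin{equation}\label{eq:nochoice}
\Upsilon(\br{\widehat\beta}_\circ)\simeq\Upsilon(\br{\widehat\beta}).
\end{equation}
By (F4) and the natural isomorphism $\widehat{XY}\cong\widehat{YX}$, the homotopy type of $\br{\widehat\beta}$ depends only on the conjugacy class of $\beta$.
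\end{proof}

Parts (a)--(c) are proved in Section \ref{sec:hom}. One more specialization is the \emph{$\glneg$ homology} of \cite{QRS}, which Robert and Wagner \cite{RW} construct differently and call symmetric homology:
\[
\cH_{-n}(\beta)=q^{nw_\beta+W_\beta-w_\beta}\,\overline{\cH}{}^{\cS}_{\V_n,t}(\widehat\beta).
\]

\begin{theorem}[Queffelec--Rose--Sartori]\label{thm:neg}
The space $\cH_{-n}(\beta)$ is the total homology of the HOMFLYPT complex of $\beta$ equipped with Cautis's differential $\delta_n$, regraded by $a=q^n$. For every $n\geq1$ it differs from $\KhR_n$, already for uncolored links.
\end{theorem}

\begin{remark}\label{rem:Cautis}
Cautis's theorem \cite[Theorem 6.1]{Cau} states that this total homology is an invariant of $\cL_\beta$ up to an overall shift. The invariance claim in \cite[Theorem 3.10]{QRS} is obtained by combining Theorem \ref{thm:neg} with that result. We do not reprove Cautis's theorem, and nothing in this paper depends on it.
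\end{remark}

\section{Hochschild homology and traces}\label{sec:trace}

\subsection{Hochschild homology of annular foams}
We recall the standard functoriality of Hochschild homology. It is a \emph{shadow} in the sense of \cite{PS}: there are coherent isomorphisms $\tau\colon\HH(XY)\to\HH(YX)$, natural in the bimodules $X$ and $Y$. In general the tensor products here must be derived, but ours are all exact.

Let $B,B'$ be commutative algebras, and let $X$ and $X'$ be bimodules over $B$ and $B'$ respectively. Let $Y$ be a $(B',B)$-bimodule that is free of finite rank over $B'$ and flat over $B$. Its dual $Y^*=\Hom_{B'}(Y,B')$ comes with a unit $\eta\colon B\to Y^*Y$ and a counit $\varepsilon\colon YY^*\to B'$. A bimodule map $\alpha\colon YX\to X'Y$ induces
\begin{equation}\label{eq:shadow}
\HH(X)\xrightarrow{\ \eta\ }\HH(Y^*YX)\xrightarrow{\ \alpha\ }\HH(Y^*X'Y)\xrightarrow{\ \tau\ }\HH(X'YY^*)\xrightarrow{\ \varepsilon\ }\HH(X').
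\end{equation}
These maps respect composition of pairs $(Y,\alpha)$ and the trace relation; see \cite{PS} and \cite[Theorem 3.5]{BPW}. In particular, $\HH$ is a functor on $\AFoam$. They also extend the usual functoriality in the algebra. Namely, suppose that $X=B$ and $X'=Y=B'$, with $B$ acting on $Y$ through a homomorphism $\phi$, and that $\alpha$ is multiplication by $f\in B'$. Then \eqref{eq:shadow} is $f\cdot\HH(\phi)$.

We give $\HH_p$ parity $p$ and $a$-degree $2p$, and lower its internal $q$-degree by $2p$. By the Hochschild--Kostant--Rosenberg theorem, $\HH(O)=\HH(R)=\Omega$, compatibly with automorphisms of $R$. If $Q$ is the fraction field of $R$, then $\HH(Q)=Q\otimes_R\Omega$. See \cite[\S\S9.1, 9.4]{Wei}.

\subsection{The character of an annular foam}
Put $\cE=\END(O)$. Let $\iota_\bk\colon O_\bk\to O$ and $\pi_\bk\colon O\to O_\bk$ be the complete split and merge. The following is the main step.

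\begin{proposition}\label{prop:chi}
Every $\varphi\in\cE$ acts on $\HH(O)=\Omega$ as a unique element $\chi(\varphi)$ of $A$. The map $\chi\colon\cE\to A$ is a homomorphism of graded algebras. It sends a dot on the $i$th circle to $t_i$, and it sends $\iota_\bk\pi_\bk$ to $\sum_{\sigma\in\Sg_\bk}\sigma$.
\end{proposition}

\begin{proof}
We may take $\varphi=(Y,\alpha)$ with $\alpha\in\END(Y)$. Let $K$ be the fraction field of $R^{\Sg_N}$. Then $Q=K\otimes_{R^{\Sg_N}}R$ is a Galois extension of $K$ with group $\Sg_N$. Since symmetric polynomials act centrally on $Y$, the localization $Y_Q=Q\otimes_RY$ is a module over $Q\otimes_KQ\cong\prod_{\sigma\in\Sg_N}Q$. Thus
\[
Y_Q=\bigoplus_{\sigma\in\Sg_N}Y_\sigma,\qquad
Y_\sigma=\{y: yf=\sigma(f)y\text{ for all }f\in Q\},
\]
and $\alpha$ preserves each $Y_\sigma$. A basis of $Y_\sigma$ splits it into copies of $Q$ with the right action twisted by $\sigma$. By \eqref{eq:trace}, the pair $(Y_Q,\alpha)$ therefore acts on $\HH(Q)$ as
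\begin{equation}\label{eq:chi}
\chi(\varphi)=\sum_{\sigma\in\Sg_N}\tr_Q(\alpha|Y_\sigma)\,\sigma .
\end{equation}
The inclusion $\Omega\subset\HH(Q)$ is induced by the $(Q,R)$-bimodule $Q$. It intertwines the actions of $(Y,\alpha)$ and $(Y_Q,\alpha)$, because $Q\otimes_RY=Y_Q\otimes_QQ$. Hence $\varphi$ acts on $\Omega$ by \eqref{eq:chi}.

Now $\alpha$ is an endomorphism of a free left $R$-module of finite rank, so its eigenvalues in an algebraic closure of $Q$ are integral over $R$. Each coefficient $\tr_Q(\alpha|Y_\sigma)\in Q$ is a sum of some of these eigenvalues. As $R$ is integrally closed, the coefficient lies in $R$. So $\chi(\varphi)\in A$.

Since $A$ acts faithfully on $\Omega^0=R$, the element $\chi(\varphi)$ is unique and $\chi$ is a graded homomorphism. The two stated values follow from \eqref{eq:chi}. Indeed, a dot is the pair $(R,t_i)$, and $\iota_\bk\pi_\bk=(R\otimes_{R^\bk}R,\id)$. For the latter we have $Y_Q=Q\otimes_{Q^{\Sg_\bk}}Q$, so $Y_\sigma$ is one-dimensional for $\sigma\in\Sg_\bk$ and zero otherwise.
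\end{proof}

\subsection{The evaluation functors}
For a graded $\cE$-module $M$, define a functor on $\AFoam$ by
\[
\Upsilon_M(\cW)=\HOM(O,\cW)\otimes_{\cE}M .
\]
We regard every $A$-module as an $\cE$-module through $\chi$. Since $R$ is free of rank $|\Sg_\bk|$ over $R^\bk$, relation \eqref{eq:trace} gives
\begin{equation}\label{eq:digon}
\pi_\bk\iota_\bk=|\Sg_\bk|\cdot\id_{O_\bk}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:functors}]
Set $\Upsilon^\square_{\V,T}=\Upsilon_M$ for $M=M^\square_{\V,T}$. Then $\Upsilon_M(O)=M$. By \eqref{eq:digon} and Proposition \ref{prop:chi}, the map $\Upsilon_M(\iota_\bk)$ identifies $\Upsilon_M(O_\bk)$ with the image $M^{\Sg_\bk}$ of $\sum_{\sigma\in\Sg_\bk}\sigma$. This is the required space of symmetric or antisymmetric tensors, and $\Upsilon_M(\pi_\bk)$ becomes $\sum_{\sigma\in\Sg_\bk}\sigma$.

The identity $\iota_{\bk'}\iota=\iota_\bk$ shows that $\iota$ acts by inclusion. The identity $\pi\pi_{\bk'}=\pi_\bk$ shows that $\pi$ acts by $|\Sg_{\bk'}|^{-1}\sum_{\sigma\in\Sg_\bk}\sigma$. A dot on a $1$-labeled circle commutes with $\iota_\bk$, so it acts by $T$.
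\end{proof}

All of our comparisons follow from the next lemma.

\begin{lemma}\label{lem:compare}
Every functor $\Phi$ from $\AFoam$ to graded super vector spaces is isomorphic to $\Upsilon_{\Phi(O)}$. In particular, if $\Phi$ is a shift of a subquotient of $\HH$ and $\Phi(O)\cong M^\square_{\V,T}$ as $A$-modules, then $\Phi\cong\Upsilon^\square_{\V,T}$.
\end{lemma}

\begin{proof}
The natural map
\[
\HOM(O,\cW)\otimes_\cE\Phi(O)\to\Phi(\cW),\qquad \varphi\otimes m\mapsto\Phi(\varphi)m,
\]
is bijective for $\cW=O$, and hence for every retract of a sum of shifts of $O$. By Corollary \ref{cor:eval}(a) and \eqref{eq:digon}, every object is such a retract. For the second claim, Proposition \ref{prop:chi} shows that $\cE$ acts on $\Phi(O)$ through $\chi$.
\end{proof}

\subsection{Foams between circles}
In \cite{QRS}, Proposition \ref{prop:full} is deduced from \cite{BHLW}. Here is a direct argument.

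\begin{proof}[Proof of Proposition \ref{prop:full}]
By (F2) and \eqref{eq:trace}, $\mathsf E_0^b=b!\,(E_i^{(b)},\id)$. A rung that begins or ends with an entry equal to zero is a split or a merge, so $\AFoam_\circ$ contains every $\iota$ and $\pi$. It also contains all decorations. Indeed, by \eqref{eq:trace} the endomorphism $\pi t^r\iota$ of a $k$-labeled circle is the trace of $t_1^r$ over the symmetric polynomials in $k$ variables, which is the power sum $t_1^r+\dots+t_k^r$.

Let $Y\colon\bk\to\bl$ be a ladder and $\alpha\in\END(Y)$. We show that $(Y,\alpha)$ lies in $\AFoam_\circ$ by induction on $d(\bk)+d(\bl)$, where $d(\bk)=\sum_i ik_i$. Note that $E$-rungs lower $d$. By (F2), $Y$ is a summand of a sum of shifts of ladders $\mathbf F\mathbf E$, so by \eqref{eq:trace} we may assume that $Y$ has this form. If it has no rungs, then $\alpha$ is a decoration. Otherwise $Y=ZE_i^{(b)}$ or $Y=F_i^{(b)}Z$ with $b\ge1$. The two cases are mirror images. We treat the first, for arbitrary ladders $Z$, by descending induction on $b$; for $b>N$ the ladder is zero.

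Put $P=E_i^{(b)}$. By (F2), the identity of $PP^*$ is a sum of maps that factor through ladders $C=F_i^{(c)}E_i^{(c)}$ with $c\geq0$. Insert this sum into the map $Z\to ZPP^*$ adjoint to $\alpha$. This writes $\alpha$ as a sum of composites
\[
ZP\xrightarrow{\ gP\ }ZCP\xrightarrow{\ Zf\ }ZP,\qquad g\colon Z\to ZC,\quad f\colon CP\to P .
\]
If $c>0$, then $ZCP$ is a sum of shifts of $ZF_i^{(c)}E_i^{(b+c)}$, and \eqref{eq:trace} together with the induction on $b$ applies. If $c=0$, the composite gives the morphism $(Z,g)\circ(P,f)$. The factor $(Z,g)$ is covered by the induction on $d$. The bimodule $P$ is a shift of the ring $R^{(\dots,k_i,b,k_{i+1}-b,\dots)}$. It is generated by $1$, because the power sums of the middle $b$ variables are differences of power sums acting from the two sides. So $f$ is a decoration, and $(P,f)=\pi f\iota$.
\end{proof}

\section{Link homologies}\label{sec:hom}

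In each case we recall the definition of the theory and then identify the functor that computes it. By \eqref{eq:nochoice}, this suffices.

\subsection{HOMFLYPT homology}
The colored HOMFLYPT homology $\HHH(\cL_\beta)$ is the homology of the complex $a^{w_\beta}q^{W_\beta-w_\beta}(qa^{-1})^N\HH(\br\beta)$, where $\HH$ is applied termwise \cite{Kh,WW,Cau}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Lemma \ref{lem:compare} and \eqref{eq:modules} give $(qa^{-1})^N\HH\cong\Upsilon^{\cS}_{\V_\infty,t}$.
\end{proof}

\subsection{Khovanov--Rozansky $\sln$ homology}
Let $I$ be the ideal of $2$-morphisms in $\Foam$ generated, under both compositions, by $n$ dots on a $1$-labeled facet. The quotient by $I$ is the $2$-category of $\sln$ foams. For $X\colon\bk\to\bk$, put
\[
\Phi_n(X)=q^{-\sum_ik_i(n-k_i)}\HOM(\one_\bk,X)/I .
\]
The foam construction of colored $\sln$ homology \cite[\S4]{QR} presents $\KhR_n(\cL_\beta)$ as the homology of $h^{w_\beta}q^{W_\beta-w_\beta-nw_\beta}\Phi_n(\br\beta)$.

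\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The ring $R^\bk$ is polynomial on $N$ generators, of degrees $2,4,\dots,2k_i$ for each $i$. The top homology of the corresponding Koszul complex consists of the elements of $X$ that commute with these generators. With our grading convention this gives an isomorphism, natural in $X$,
\[
\HH_N(X)\cong q^{\sum_ik_i(k_i-1)}\HOM(\one_\bk,X).
\]
Hence $\Phi_n(X)\cong q^{N(1-n)}\HH_N(X)/I$.

We claim that all annular foams preserve the subspaces $I\subset\HH_N(X)$. Three of the four maps in \eqref{eq:shadow} are given by composition with a foam, so only $\tau$ needs attention. By adjunction, any $u\colon\one\to XY$ can be written as $(u'Y)\circ\eta$, where $u'=(X\varepsilon)\circ(uY^*)\colon Y^*\to X$. If $u\in I$, then $u'\in I$, and naturality of $\tau$ gives
\[
\tau(u)=(Yu')\circ\tau(\eta)\in I .
\]
This proves the claim. So $\Phi_n$ is a quotient of the functor $q^{N(1-n)}\HH_N$ on $\AFoam$.

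The space $\Phi_n(O)$ is a quotient of $q^{N(1-n)}\Omega^N/J\Omega^N$. It is also the $\sln$ homology of the $N$-component unlink, which has dimension $n^N$, so the two spaces are equal. Lemma \ref{lem:compare} and \eqref{eq:modules} now give $\Phi_n\cong\Upsilon^{\wedge}_{\V_n,t}$.
\end{proof}

\subsection{Annular $\sln$ homology}
Up to the shift $h^{w_\beta}$, the invariant $\mathcal A\KhR_n(\widehat\beta)$ is defined in \cite{QR2} by making the following substitution in $\br{\widehat\beta}_\circ$ and taking homology. The object $O_\bk$ becomes $\bigotimes_i\bigwedge^{k_i}\C^n$. The morphisms $\mathsf E_0,\mathsf F_0$ become the skew Howe operators, which split one factor $\C^n$ off an exterior power and multiply it into the neighboring one. The morphisms $\mathsf E_r,\mathsf F_r$ with $r>0$ become zero.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Proposition \ref{prop:functors}, this substitution is $\Upsilon^\wedge_{\C^n,0}$.
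\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{$\glneg$ homology}
The derivation $\gamma=\sum_it_i^n\,\partial/\partial t_i$ preserves every $R^\bk$. Cautis's differential $\delta_n\colon\HH_p(X)\to\HH_{p-1}(X)$ is the action of its class in $\HH^1(R^\bk)$ \cite[\S6]{Cau}.

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:neg}]
The differential $\delta_n$ commutes with bimodule maps. It also commutes with $\tau$ (compare \cite[Lemma 6.2]{Cau}). Indeed, $\gamma$ extends to any web bimodule $X$ by the Leibniz rule, so its left and right actions define the same class in $\mathrm{Ext}^1(X,X)$. This class induces $\delta_n$ on both $\HH(XY)$ and $\HH(YX)$, and $\tau$ is natural for morphisms in the derived category.

By \eqref{eq:shadow}, each homology group $H_p(\HH(-),\delta_n)$ is therefore a functor on $\AFoam$, and a subquotient of $\HH$. On $\HH(O)=\Omega$, the differential is contraction with $\gamma$. This is the Koszul differential of the regular sequence $t_1^n,\dots,t_N^n$, whose homology is $\Omega^0/J$. By Lemma \ref{lem:compare} and \eqref{eq:modules}, the functor $H_p$ vanishes for $p>0$, and $q^{N(1-n)}H_0\cong\Upsilon^{\cS}_{\V_n,t}$. The total complex of the bounded double complex $\HH(\br\beta)$ is thus quasi-isomorphic to $H_0(\br{\widehat\beta})$. Setting $a=q^n$ in the shifts that define $\HHH$ gives the claim.
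\end{proof}

\section{A computation}\label{sec:Hopf}

As in \cite{QRS}, the Hopf link proves the second assertion of Theorem \ref{thm:neg}. Let $\Theta$ be the web that merges two $1$-labeled strands and splits them again. The two-strand braid with two positive crossings has the familiar reduced complex
\[
q^2\one_{(1,1)}\longrightarrow q\,\Theta\longrightarrow q^{-1}\Theta ,
\]
whose second map is the difference of the left and right actions of $t_1$. By the trace relation, this map vanishes in the annulus. Sliding the merge around the annulus gives $\widehat\Theta\cong qO_{(2)}\oplus q^{-1}O_{(2)}$.

The functor $\Upsilon^{\cS}_{\V_n,t}$ therefore produces a complex with terms of dimensions $n^2$, $n(n+1)$ and $n(n+1)$, whose second map is zero. Its homology has dimension at least $n+n(n+1)=n^2+2n$. The $\sln$ homology of the Hopf link is well known to have dimension $n^2$. So the two theories differ even as ungraded vector spaces.

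\end{document}
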